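\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}

\begin{document}

\title{Cohen--Macaulay posets and partitionable subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the barycentric subdivision of the order complex of a Cohen--Macaulay poset is partitionable. Hence Stanley's partitionability conjecture, although false as stated, becomes true after two barycentric subdivisions, in every dimension and over every field. The same holds for his depth conjecture for face rings. In particular, every Cohen--Macaulay polyhedron has a partitionable triangulation.
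\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Cohen--Macaulay property of a simplicial complex is defined by the vanishing of homology groups, but its consequences are often combinatorial. The best known is that the $h$-vector is nonnegative. For a shellable complex there is a visible reason for this: the faces split into disjoint Boolean intervals, each topped by a facet, and $h_i$ counts the intervals whose bottom face has $i$ vertices. A complex with such a splitting is called \emph{partitionable}. Stanley conjectured in \cite{Stanley79} that all Cohen--Macaulay complexes are partitionable, and Garsia \cite{Garsia80} proposed the same for order complexes of Cohen--Macaulay posets.

Stanley's conjecture was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM16}. By \cite{HJY08}, their example also disproves his conjecture \cite{Stanley82} that Stanley depth is at least depth. A balanced counterexample was given by Juhnke-Kubitzke and Venturello \cite{JKV}. More recently, balls and two-dimensional complexes were studied in \cite{Balls}, and partitionability was shown to be NP-complete in \cite{Woodroofe}.

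Being Cohen--Macaulay depends only on the underlying space \cite{Munkres84}, whereas being partitionable depends on the triangulation. The counterexamples therefore leave open whether the conjecture holds up to subdivision. Juhnke-Kubitzke and Venturello report that the barycentric subdivision of the smallest counterexample in \cite{DGKM16} is partitionable, and they ask whether this is so for every Cohen--Macaulay complex. To our knowledge, it was not known in general that any number of subdivisions suffices. The closest results pass through shellability:
\begin{itemize}
\item A PL ball or sphere becomes shellable after sufficiently many barycentric subdivisions \cite{AB17}. Because of knots, the number required is unbounded already in dimension three \cite{Lickorish91}.
\item Two subdivisions suffice for a linear triangulation of a convex polytope \cite{AB17}.
\item Two subdivisions suffice for a pure complex if it and all of its links become collapsible after removing some facets \cite{MST21}.
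\end{itemize}
This route cannot reach all Cohen--Macaulay complexes, since many of them have no shellable subdivision at all.

We show that the conjecture does hold up to subdivision, and that the number of subdivisions needed depends neither on the complex nor on its dimension.

\begin{thm*}
Let $\kk$ be a field.
\begin{enumerate}
\item If $P$ is a finite poset that is Cohen--Macaulay over $\kk$, then the barycentric subdivision of its order complex is partitionable.
\item If $K$ is a simplicial complex that is Cohen--Macaulay over $\kk$, then $\sd^r K$ is partitionable for all $r\geq 2$.
\item For every simplicial complex $K$ and all $r\geq 2$, we have $\sdepth \kk[\sd^r K]\geq \depth \kk[\sd^r K]$.
\end{enumerate}
\end{thm*}

Part (1) answers the question of \cite{JKV} for order complexes. For other complexes we need a second subdivision, and we do not decide whether one is enough.

The proof cuts the subdivision into handles, one for each element of $P$. Each handle is partitionable apart from a few exceptional pieces, and we use the homology of $P$ to cancel those pieces in pairs. Several ingredients have precedents. Stars of vertices are the building blocks of the shellings in \cite{AB17,MST21}. Welschinger has studied tilings of products of half-open simplices \cite{WelschingerA}, and tilings of second barycentric subdivisions with one exceptional tile for each critical face of a discrete Morse function \cite{WelschingerB}. Extracting a matching from an exact sequence is an idea of Stanley \cite{Stanley93}. What we add is a cancellation that takes place inside a single maximal chain of $P$ and needs no ordering of the pairs. This is why vanishing of homology can take the place of collapsibility.

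Conventions and a standard source of partitionings are collected in \S\ref{sec:background}. We decompose the handles in \S\ref{sec:handles}, and in \S\ref{sec:matchings} we carry out the cancellation and prove the theorem. Some illustrations follow in \S\ref{sec:examples}.

\section{Notation and background}\label{sec:background}

\subsection{Complexes and tiles}
All posets and simplicial complexes are finite, every complex contains the empty face, and homology has coefficients in a fixed field $\kk$. A complex $K$ is \emph{Cohen--Macaulay} if $\HH_i(\lk\sigma)=0$ for all $\sigma\in K$ and $i<\dim\lk\sigma$. Such a complex is pure, and its links are Cohen--Macaulay. We refer to \cite{Stanley96} for these notions and for the face ring $\kk[K]$.

A \emph{tile} of a pure complex $K$ is a set
\[
[R,F]=\{\sigma : R\subseteq\sigma\subseteq F\},
\]
where $F$ is a facet and $R\subseteq F$. It is \emph{closed} if $R=\emptyset$, \emph{open} if $R=F$, and \emph{mixed} otherwise. A \emph{partitioning} of $K$ is a decomposition of $K$ into disjoint tiles. Every partitioning has exactly one closed tile. The only tile of the complex $\{\emptyset\}$ is both closed and open.

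\subsection{Notation for posets}\label{subsec:posets}
The order complex $\Delta(P)$ of a poset $P$ is the complex of its chains. The barycentric subdivision $\sd K$ is the order complex of the poset of nonempty faces of $K$. We abbreviate
\[
\Sigma(P)=\sd\Delta(P).
\]
Thus a face of $\Sigma(P)$ is a possibly empty set $\gamma=\{c_1\subsetneq\cdots\subsetneq c_s\}$ of nonempty chains of $P$. We call the $c_i$ the \emph{members} of $\gamma$. If $P$ is empty, then $\Delta(P)=\Sigma(P)=\{\emptyset\}$.

We say that $P$ is \emph{graded of rank $d$} if all of its maximal chains have $d$ elements. An element has \emph{rank $k$} if it is the $k$th element of a maximal chain, and $P_k$ denotes the subposet of elements of rank at most $k$. If $x$ has rank $k$, then $P_{<x}$ and $P_{>x}$ are graded of ranks $k-1$ and $d-k$.

The poset $P$ is \emph{Cohen--Macaulay} if $\Delta(P)$ is. In that case $P$ is graded. The posets $P_{<x}$ and $P_{>x}$ are then Cohen--Macaulay as well, because their order complexes are links in $\Delta(P)$.

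For a maximal chain $m=\{x_1<\cdots<x_d\}$ and $i\leq j$, write $m_{i,j}=\{x_i,\ldots,x_j\}$. Two facets of $\Sigma(P)$ attached to $m$ will play a special role:
\[
m^\uparrow=\{m_{1,j}:1\leq j\leq d\},\qquad m^\downarrow=\{m_{i,d}:1\leq i\leq d\}.
\]
Both are empty when $d=0$.

For $P$ graded of rank $d$, put $Z(P)=\HH_{d-1}(\Delta(P))$. We orient every chain increasingly and view $Z(P)$ as the space of cycles among the linear combinations of maximal chains.

\begin{definition}
A \emph{basis} of $P$ is a set $B$ of maximal chains such that the coordinate projection $Z(P)\to\kk^B$ is an isomorphism.
\end{definition}

Bases exist, since the coordinate functions span the dual of $Z(P)$. The empty poset has the single basis $\{\emptyset\}$. The bases of a nonempty antichain are obtained by omitting any one of its elements.

\subsection{Producing tiles}
The following argument is the usual one for convex balls and complete fans; see \cite[Proposition~III.2.8]{Stanley96} and \cite{KS91}.

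Let $K$ be a pure complex, and assign to each vertex $v$ a vector $w_v$ in a real vector space $V$. For $\gamma\in K$, set
\[
C_\gamma=\Big\{\sum_{v\in\gamma}\lambda_vw_v:\lambda_v>0\Big\},
\]
so that $C_\emptyset=\{0\}$. We say that $K$ \emph{triangulates} a cone $C\subseteq V$ if the vectors of each facet form a basis of $V$ and $C$ is the disjoint union of the sets $C_\gamma$. A vector $\xi\in V$ is \emph{generic} if it has no zero coordinate in any of these bases. Generic vectors are dense in $V$.

\begin{lem}\label{lem:generic}
Suppose that $K$ triangulates $C$ and that $\xi$ is generic. For a facet $F$, let $R_F\subseteq F$ index the negative coordinates of $\xi$ in the basis given by $F$. Then the tiles $[R_F,F]$ are pairwise disjoint. Given $z\in C_\gamma$, the face $\gamma$ lies in one of them if and only if $z+\varepsilon\xi\in C$ for all small $\varepsilon>0$.
\end{lem}
\begin{proof}
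For small $\varepsilon>0$, the coordinates of $z+\varepsilon\xi$ in the basis of any facet are nonzero and have constant signs. So this point lies in $C$ exactly when it lies in $C_F$ for some facet $F$, which is then unique. It lies in $C_F$ if and only if the coordinates of $z$ in the basis given by $F$ are all nonnegative and are positive on $R_F$. This says that $R_F\subseteq\gamma\subseteq F$.
\end{proof}

\section{From intervals to handles}\label{sec:handles}

Throughout this section, $P$ is a graded poset of rank $d\geq1$.

\subsection{Product structure on a handle}
The \emph{handle} $H_x$ of an element $x\in P$ is the set of nonempty faces $\{c_1\subsetneq\cdots\subsetneq c_s\}$ of $\Sigma(P)$ with $\min c_1=x$. Thus
\begin{equation}\label{eq:handles}
\Sigma(P)=\{\emptyset\}\sqcup\bigsqcup_{x\in P}H_x.
\end{equation}

Regard $\Delta(P_{<x})$ and $\Delta(P_{>x})$ as posets under inclusion, and write $0$ for the least element of either one, namely the empty chain. The map $(a,b)\mapsto a\cup\{x\}\cup b$ identifies the product $\Delta(P_{<x})\times\Delta(P_{>x})$ with the poset of chains of $P$ through $x$. Let $p$ and $q$ be the two projections of this product. Then $H_x$ is the set of chains $\gamma$ in the product such that $0\in p(\gamma)$. Each $\gamma\in H_x$ determines two faces
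\[
\gamma_-=p(\gamma)\setminus\{0\}\in\Sigma(P_{<x}),\qquad \gamma_+=q(\gamma)\setminus\{0\}\in\Sigma(P_{>x}).
\]

\subsection{The construction}
For a tile $T$ of $\Sigma(P_{<x})$ and a tile $U$ of $\Sigma(P_{>x})$, define
\[
T\boxtimes U=\{\gamma\in H_x:\gamma_-\in T,\ \gamma_+\in U\}.
\]
Choose a partitioning $\mathcal T$ of $\Sigma(P_{<x})$, and for each $T\in\mathcal T$ a partitioning $\mathcal U_T$ of $\Sigma(P_{>x})$, assuming that these exist. Then
\begin{equation}\label{eq:products}
H_x=\bigsqcup_{T\in\mathcal T}\ \bigsqcup_{U\in\mathcal U_T}T\boxtimes U.
\end{equation}
It will be important that $\mathcal U_T$ may vary with $T$. We call $T\boxtimes U$ \emph{exceptional} if $T$ is open and $U$ is closed. So \eqref{eq:products} has one exceptional piece for each open tile of $\mathcal T$.

\begin{prop}\label{prop:mixed}
If $T\boxtimes U$ is not exceptional, then it is a disjoint union of mixed tiles of $\Sigma(P)$.
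\end{prop}
\begin{proof}
Write $T=[R,F]$ and $U=[S,G]$, and put
\[
I=F\cup\{0\},\quad I'=R\cup\{0\},\quad J=G\cup\{0\},\quad J'=S.
\]
Then $T\boxtimes U$ consists of the chains $\gamma$ of $I\times J$ with $p(\gamma)\supseteq I'$ and $q(\gamma)\supseteq J'$. If $x$ has rank $k$, then $I$ and $J$ are totally ordered sets of sizes $k$ and $d-k+1$. Hence the maximal chains of $I\times J$ have $d$ elements and are facets of $\Sigma(P)$. The assertion is now an instance of Lemma~\ref{lem:product}.
\end{proof}

\begin{lem}\label{lem:product}
Let $I$ and $J$ be totally ordered sets, and let $\emptyset\neq I'\subseteq I$ and $J'\subsetneq J$. Assume that $I'\neq I$ or $J'\neq\emptyset$. Then
\[
X=\{\gamma\in\Delta(I\times J):p(\gamma)\supseteq I',\ q(\gamma)\supseteq J'\}
\]
is a disjoint union of mixed tiles of $\Delta(I\times J)$.
\end{lem}
\begin{proof}
Let $V=\{(u,v)\in\RR^I\times\RR^J:\sum u_i=\sum v_j\}$, and let $C\subseteq V$ be the cone of nonnegative vectors. With $w_{(i,j)}=(e_i,e_j)$, the complex $\Delta(I\times J)$ triangulates $C$: this is the cone over the staircase triangulation of a product of two simplices \cite[\S6.2]{DRS10}. If $(u,v)\in C_\gamma$, then $u$ and $v$ have supports $p(\gamma)$ and $q(\gamma)$.

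We seek $\xi=(\xi',\xi'')\in V$ that is negative on $I'$ and $J'$ and positive on all other coordinates. Subject to these signs, $\sum\xi'_i$ can be any negative number, and any real number if $I'\neq I$. Likewise $\sum\xi''_j$ can be any positive number, and any real number if $J'\neq\emptyset$. By our assumption the two sums can be made equal. The admissible $\xi$ thus form a nonempty open subset of $V$, and we choose a generic one.

For $z\in C_\gamma$, we have $z+\varepsilon\xi\in C$ for all small $\varepsilon>0$ exactly when $z$ is positive on $I'$ and $J'$, that is, when $\gamma\in X$. By Lemma~\ref{lem:generic}, $X$ is the disjoint union of the tiles $[R_F,F]$. If $R_F=\emptyset$ then $\xi\in C$, contradicting $I'\neq\emptyset$. If $R_F=F$ then $-\xi\in C$, contradicting $J'\neq J$.
\end{proof}

\subsection{The exceptional pieces}
Let $m=\{x_1<\cdots<x_d\}$ be a maximal chain. For $1\leq k\leq d$, let $E_k(m)$ be the set of faces $\gamma\in\Sigma(P)$ such that
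\begin{itemize}
\item every member of $\gamma$ has the form $m_{i,j}$ with $i\leq k\leq j$, and
\item each of $1,\ldots,k$ occurs as the first index $i$ of some member.
\end{itemize}
We also set $E_0(m)=\{\emptyset\}$. Note that $E_d(m)$ is the open tile with facet $m^\downarrow$.

\begin{lem}\label{lem:exceptional}
Let $x=x_k$. Let $T$ be the open tile with facet $(m\cap P_{<x})^\downarrow$, and let $U$ be the closed tile with facet $(m\cap P_{>x})^\uparrow$. Then $T\boxtimes U=E_k(m)$.
\end{lem}
\begin{proof}
Use the notation from the proof of Proposition~\ref{prop:mixed}. The set $I$ consists of the chains $\{x_i,\ldots,x_{k-1}\}$ for $1\leq i\leq k$, and $J$ consists of the chains $\{x_{k+1},\ldots,x_j\}$ for $k\leq j\leq d$. The corresponding element of $I\times J$ is $m_{i,j}$. Finally, $I'=I$ and $J'=\emptyset$.
\end{proof}

\section{From matchings to partitionings}\label{sec:matchings}

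It remains to dispose of the exceptional pieces. We will position them so that each one either is already a tile or has a partner on the same maximal chain.

\subsection{Matchings of bases}
Let $P$ be graded of rank $d\geq1$, and let $B_k$ be a basis of $P_k$ for $0\leq k\leq d$. In particular $B_0=\{\emptyset\}$. For $x$ of rank $k$, put
\[
B'_x=\{b\setminus\{x\}:b\in B_k,\ x\in b\}.
\]

\begin{definition}\label{def:matching}
A \emph{matching} of $B_0,\ldots,B_d$ consists of decompositions
\[
B_{k-1}=\bigsqcup_{x\text{ of rank }k}B''_x\qquad(1\leq k\leq d),
\]
with empty parts allowed, such that for every $x$ the sets $B'_x$ and $B''_x$ are disjoint and their union is a basis of $P_{<x}$. For $b\in B''_x$ we write $b^+$ for the chain $b\cup\{x\}$.
\end{definition}

\subsection{The construction}
The induction requires control of the open tiles in the lower factor of a handle, and of the closed tile in the upper factor. We therefore prove the following more precise statement.

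\begin{thm}\label{thm:main}
Let $P$ be a Cohen--Macaulay poset.
\begin{enumerate}
\item[(a)] For every basis $B$ of $P$, there is a partitioning of $\Sigma(P)$ whose open tiles are exactly those with facets $b^\downarrow$, $b\in B$.
\item[(b)] For every maximal chain $m$ of $P$, there is a partitioning of $\Sigma(P)$ whose closed tile has facet $m^\uparrow$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove both parts together by induction on the rank $d$. They are clear for $d=0$. Let $d\geq1$, so that both parts hold for all $P_{<x}$ and $P_{>x}$.

Choose bases $B_0,\ldots,B_d$ of $P_0,\ldots,P_d$. They admit a matching by Proposition~\ref{prop:matching} below. For $b\in B_k$ with $k<d$, choose a maximal chain $m(b)$ of $P$ containing $b^+$. For $b\in B_d$, let $m(b)=b$.

Fix $x$ of rank $k$. By (a), there is a partitioning $\mathcal T$ of $\Sigma(P_{<x})$ whose open tiles have the facets $a^\downarrow$ for $a\in B'_x\sqcup B''_x$. If $T\in\mathcal T$ is not open, let $\mathcal U_T$ be any partitioning of $\Sigma(P_{>x})$. If $T$ is open with facet $a^\downarrow$, put
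\[
b=\begin{cases}a\cup\{x\}\in B_k&\text{if }a\in B'_x,\\ a\in B_{k-1}&\text{if }a\in B''_x.\end{cases}
\]
In both cases $m(b)$ contains $x$, and $m(b)\cap P_{<x}=a$. Using (b), choose $\mathcal U_T$ so that its closed tile has facet $(m(b)\cap P_{>x})^\uparrow$. By Lemma~\ref{lem:exceptional}, the exceptional piece belonging to $T$ is $E_k(m(b))$.

Now insert these decompositions \eqref{eq:products} into \eqref{eq:handles}. As $x$ runs over the elements of rank $k$, we obtain one exceptional piece $E_k(m(b))$ for each $b\in B_k$ and one for each $b\in B_{k-1}$. The empty face contributes $E_0(m(\emptyset))$. Therefore $\Sigma(P)$ is the disjoint union of
\begin{itemize}
\item the non-exceptional pieces $T\boxtimes U$,
\item the sets $E_k(m(b))\sqcup E_{k+1}(m(b))$ for $b\in B_k$ and $0\leq k<d$, and
\item the open tiles $E_d(b)$ for $b\in B_d$.
\end{itemize}
Sets of the first kind are disjoint unions of mixed tiles by Proposition~\ref{prop:mixed}. Sets of the second kind are disjoint unions of tiles that are not open, by Lemma~\ref{lem:cancel} below. This gives a partitioning of $\Sigma(P)$. Its open tiles have the facets $b^\downarrow$ for $b\in B_d$, and by the same lemma its closed tile has facet $m(\emptyset)^\uparrow$.

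For (a), take $B_d=B$. For (b), let $B_1$ consist of the singletons $\{x\}$ with $x$ of rank one and $x\neq\min m$. For each such $x$ we have $B'_x=\{\emptyset\}$, so $B''_x$ is empty. This forces $\emptyset^+=\{\min m\}$, and we may take $m(\emptyset)=m$.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $m$ be a maximal chain in a graded poset of rank $d$, and let $0\leq k<d$. Then $E_k(m)\sqcup E_{k+1}(m)$ is a disjoint union of tiles $[R,F]$ with $|R|=k$. For $k=0$ it is the single tile $[\emptyset,m^\uparrow]$.
\end{lem}
\begin{proof}
Let $Y$ be the set of faces whose members all have the form $m_{i,j}$ with $i\leq k+1$ and $j\geq k$, and in which each of $1,\ldots,k$ occurs as a first index. Clearly $Y$ contains $E_k(m)$ and $E_{k+1}(m)$. Conversely, let $\gamma\in Y$. If the first index $k+1$ does not occur in $\gamma$, then $\gamma\in E_k(m)$. If it does occur, then it is the first index of the smallest member. All members then contain $x_{k+1}$, and $\gamma\in E_{k+1}(m)$. Hence $Y=E_k(m)\sqcup E_{k+1}(m)$.

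To each sequence $d=j_0\geq j_1\geq\cdots\geq j_k\geq k$ we attach
\begin{align*}
R&=\{m_{i,j_i}:1\leq i\leq k\},\\
F&=\{m_{i,j}:1\leq i\leq k,\ j_i\leq j\leq j_{i-1}\}\cup\{m_{k+1,j}:k+1\leq j\leq j_k\}.
\end{align*}
The set $F$ is totally ordered by inclusion, and its size is
\[
\sum_{i=1}^k(j_{i-1}-j_i+1)+(j_k-k)=d.
\]
So $[R,F]$ is a tile, and it is contained in $Y$. If $\gamma\in[R,F]$, then $m_{i,j_i}$ is the smallest member of $\gamma$ with first index $i$, for $1\leq i\leq k$. Thus different sequences give disjoint tiles.

Finally, given $\gamma\in Y$, set $j_0=d$ and let $m_{i,j_i}$ be its smallest member with first index $i$, for $1\leq i\leq k$. A member $m_{i,j}$ of $\gamma$ with $2\leq i\leq k+1$ is comparable to $m_{i-1,j_{i-1}}$ and does not contain it, so $j\leq j_{i-1}$. It follows that $j_0\geq j_1\geq\cdots\geq j_k\geq k$, and that $\gamma$ lies in the tile attached to this sequence.
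\end{proof}

\subsection{Existence of a matching}
Apart from passing to $P_{<x}$ and $P_{>x}$, the following is our only use of the Cohen--Macaulay hypothesis. The exact sequence in the proof is a standard one in poset homology; compare \cite{Baclawski80}.

\begin{prop}\label{prop:matching}
Let $P$ be Cohen--Macaulay of rank $d\geq1$. Then any bases $B_0,\ldots,B_d$ of $P_0,\ldots,P_d$ admit a matching.
\end{prop}
\begin{proof}
Let $1\leq k\leq d$, and let $x$ range over the elements of rank $k$. The complex $\Delta(P_k)$ is obtained from $\Delta(P_{k-1})$ by attaching a cone over each $\Delta(P_{<x})$. Hence
\[
H_i(\Delta(P_k),\Delta(P_{k-1}))\cong\bigoplus_x\HH_{i-1}(\Delta(P_{<x})),
\]
and this vanishes unless $i=k-1$. Descending induction from $k=d$, using the long exact sequence of the pair, shows that $\HH_i(\Delta(P_k))=0$ for $i<k-1$. That sequence therefore reduces to
\begin{equation}\label{eq:exact}
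0\to Z(P_k)\to\bigoplus_xZ(P_{<x})\to Z(P_{k-1})\to0.
\end{equation}
Up to sign, the first map sorts the chains in a cycle by their top elements and deletes those elements, and the second map is the sum of the inclusions.

Consider the direct sum of the coordinate projections
\[
\pi_x\colon Z(P_{<x})\to\kk^{B'_x}.
\]
Its restriction to $Z(P_k)$ is, up to sign, the isomorphism $Z(P_k)\to\kk^{B_k}$. Thus each $\pi_x$ is surjective. Writing $W_x=\ker\pi_x$, we also see that $\bigoplus_xW_x$ is a complement to $Z(P_k)$ in the middle term of \eqref{eq:exact}. Consequently the composite
\[
\bigoplus_xW_x\to Z(P_{k-1})\to\kk^{B_{k-1}}
\]
is an isomorphism.

Write this isomorphism as a square matrix, with rows indexed by $B_{k-1}$ and one block of columns for each $W_x$. In the Laplace expansion of the determinant along these blocks, some term is nonzero. That term gives a decomposition $B_{k-1}=\bigsqcup_xB''_x$ for which every projection $W_x\to\kk^{B''_x}$ is an isomorphism.

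In particular, no coordinate in $B''_x$ vanishes identically on $W_x$. So the chains in $B''_x$ lie in $P_{<x}$ and do not belong to $B'_x$. Since $\pi_x$ is surjective with kernel $W_x$, the projection $Z(P_{<x})\to\kk^{B'_x\sqcup B''_x}$ is an isomorphism, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it part (1) of the theorem in \S\ref{sec:intro}. The other two parts follow quickly.

\begin{cor}\label{cor:second}
If $K$ is Cohen--Macaulay, then $\sd^rK$ is partitionable for all $r\geq2$.
\end{cor}
\begin{proof}
Let $P$ be the poset of nonempty faces of $\sd^{r-2}K$. Then $\Delta(P)=\sd^{r-1}K$ is Cohen--Macaulay, since this property is invariant under homeomorphism \cite{Munkres84}. Apply Theorem~\ref{thm:main} to $\Sigma(P)=\sd^rK$.
\end{proof}

Recall that a \emph{Stanley decomposition} of $\kk[K]$ expresses it as a finite direct sum of vector spaces $u\,\kk[X]$, where $u$ is a monomial, $X$ is a set of variables, and $u\,\kk[X]$ is free over $\kk[X]$. The \emph{Stanley depth} is the maximum, over all such decompositions, of the smallest $|X|$ that occurs.

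\begin{cor}\label{cor:depth}
For every simplicial complex $K$ and all $r\geq2$, we have $\sdepth\kk[\sd^rK]\geq\depth\kk[\sd^rK]$.
\end{cor}
\begin{proof}
Replacing $K$ by $\sd^{r-2}K$, we may assume that $r=2$. The depth of a face ring is a topological invariant \cite{Munkres84}, so $\kk[K]$ and $\kk[\sd^2K]$ have the same depth $t$. Moreover, the $(t-1)$-dimensional skeleton $L$ of $K$ is Cohen--Macaulay \cite{Smith90}. By Corollary~\ref{cor:second}, $\sd^2L$ is a disjoint union of intervals $[R,F]$ with $|F|=t$.

Every other face of $\sd^2K$ is an interior face of the subdivided simplex $\sd^2\sigma$ for a unique $\sigma\in K$ with $|\sigma|>t$. The complex $\sd^2\sigma$ triangulates the orthant $\RR_{\geq0}^{\sigma}$. Apply Lemma~\ref{lem:generic} with a generic $\xi$ whose standard coordinates are all negative. It shows that the interior faces form a disjoint union of intervals $[R,F]$ with $|F|=|\sigma|$.

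Thus $\sd^2K$ is a disjoint union of intervals $[R,F]$ with $|F|\geq t$. Sorting monomials by their supports gives the Stanley decomposition
\[
\kk[\sd^2K]=\bigoplus_{[R,F]}\Big(\prod_{v\in R}y_v\Big)\,\kk[y_v:v\in F],
\]
where $y_v$ is the variable of the vertex $v$.
\end{proof}

\section{Examples}\label{sec:examples}

We first write out one cancellation in full, and then indicate how the construction differs from a shelling.

\begin{example}
Take $d=4$ and $k=2$ in Lemma~\ref{lem:cancel}, and abbreviate $m_{i,j}$ to $ij$. Geometrically, $E_2(m)$ is the product of an open segment with a closed triangle, and $E_3(m)$ is the product of an open triangle with a closed segment. Each prism has three facets. Together they split into the following six tiles:
\[
\begin{array}{c|c|c}
(j_1,j_2)&R&F\\ \hline
(2,2)&22,\ 12&22,\ 12,\ 13,\ 14\\
(3,2)&22,\ 13&22,\ 23,\ 13,\ 14\\
(4,2)&22,\ 14&22,\ 23,\ 24,\ 14\\
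(3,3)&23,\ 13&33,\ 23,\ 13,\ 14\\
(4,3)&23,\ 14&33,\ 23,\ 24,\ 14\\
(4,4)&24,\ 14&33,\ 34,\ 24,\ 14
\end{array}
\]
All six sets $R$ are minimal faces of $E_2(m)$, so $E_2(m)$ on its own is not a union of tiles. It borrows the three facets that it lacks from $E_3(m)$.
\end{example}

\begin{example}
Let $P$ be the poset of nonempty faces of a Cohen--Macaulay complex $K$. Each $\Delta(P_{<x})$ is a sphere, so every basis of $P_{<x}$ consists of one chain, and every handle has one exceptional piece. A matching then pairs each face of $K$, apart from some facets, with an incident face whose dimension differs by one. The proof of Theorem~\ref{thm:main} never asks for this pairing to be acyclic in the sense of discrete Morse theory.

For instance, let $K$ be any triangulation of the Poincar\'e homology sphere, or of a real projective space of dimension at least two. Then $K$ is Cohen--Macaulay over $\mathbb Q$, so $\sd^2K$ is partitionable. No subdivision of $K$ is shellable, since $K$ is not simply connected. Likewise, the second barycentric subdivision of every triangulated sphere or ball is partitionable, whether or not it is PL and whatever knots it contains.
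\end{example}

\begin{remark}
Handles can be defined in $\sd K$ for any complex $K$ with ordered vertices. The decomposition \eqref{eq:products}, however, uses that the link of each vertex is the join of its earlier part and its later part. This holds in an order complex but not in general, and it is the reason our argument does not settle the question of \cite{JKV} for a single subdivision of an arbitrary Cohen--Macaulay complex.
\end{remark}

\end{document}
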